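\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremb}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\F{\mathbb F_2}\def\P{\mathbb P}
\def\RP{\mathbb{R}\mathrm{P}}\def\CP{\mathbb{C}\mathrm{P}}
\def\op{{\overline p}}\def\om{{\overline m}}
\def\crG{\mathscr G}\def\cA{\mathcal A}\def\cD{\mathcal D}
\def\cI{\mathcal I}\def\cJ{\mathcal J}
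\def\rc{\mathring{\mathtt c}}\def\tv{\mathtt v}
\def\OW{\Omega^{K\text{-Witt}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\codim}{codim}

\title{Gajer spaces and Witt bordism in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The oriented bordism groups of Witt spaces over a field were computed by Siegel for the
rationals and by Friedman in odd characteristic. In characteristic two, Friedman's
computation leaves the groups of dimension $4k+2$ undecided between $0$ and $\Z/2$.
We prove that they are $\Z/2$ for every $k\geq 1$, with projective toric varieties as
generators.

We also study Gajer's simplicial set of full simplexes. Its cycles have even
self-intersection, and a Hopf formula describes its difference with intersection homology
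in degree two. This expresses the bordism class of a complex threefold with quotient
singularities through the intersection fundamental groups of its links. A second,
elementary example exhibits a cycle of self-intersection one.
\end{abstract}

\maketitle

\section*{Introduction}

A closed oriented manifold of dimension $4k+2$ has an even Euler characteristic. Over a field
of characteristic different from two, the reason is that the intersection form is
skew-symmetric. Over $\F$, the form is still alternating, because of the relation
$Sq^{2k+1}=Sq^1Sq^{2k}$. For a singular space, the intersection homology of Goresky and
MacPherson (\cite{GM1,GM2}) provides an intersection form again, but its Euler
characteristic depends on the field. The parity over $\F$ becomes a separate question.

\smallskip
This question is the missing piece in the bordism theory of Witt spaces. Let $K$ be a field.
A $K$-Witt space is a pseudomanifold subject to a local condition which ensures Poincar\'e
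duality for the middle perversity intersection homology, $H_*^{\om}(-;K)$. Complex algebraic
varieties are examples. Siegel (\cite{Si}) introduced the oriented bordism groups $\OW_*$ for
$K=\Q$ and showed that, in positive degrees, they are the Witt group $W(\Q)$ in the dimensions
$4k$ and zero otherwise. Goresky (\cite{Go}) treated the unoriented theory over $\F$, and
Friedman (\cite{Fr1}) the oriented one in odd characteristic. For the oriented theory in
characteristic two, Friedman (\cite{Fr2}) determined all the groups except those of dimension
$4k+2\geq 6$. Each of them is $0$ or $\Z/2$, and the choice amounts to the following problem.
\begin{quote}
\emph{Is there a closed $\Z$-oriented $\F$-Witt space of dimension $4k+2$ whose middle
intersection homology group over $\F$ has odd dimension?}
\end{quote}
The answer is positive, already among projective threefolds
(see Theorem~\ref{thm:bordism}).

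\begin{theorem}\label{thm:A}
Let $K$ be a field of characteristic two. Then we have
$$
\OW_n\cong\begin{cases}
\Z&\text{if } n=0,\\
\Z/2&\text{if $n\geq 4$ is even},\\
0&\text{otherwise.}
\end{cases}
$$
For $k\geq1$, the group $\OW_{4k+2}$ is generated by $Q\times\CP^{2k-2}$, where $Q$ is the toric
threefold $w^2=xyz$ in the weighted projective space $\P(1,1,1,2,2)$ of coordinates
$(t,y,z,x,w)$.
\end{theorem}

Thus, from dimension $3$ on, these groups are the symmetric $L$-groups of $\F$, as Siegel's
groups are those of $\Q$.

\smallskip
Orientable Witt spaces also occur in the work of Goresky and Pardon. As we recall it (we quote
from memory), \cite[Section 10]{GP} deduces from the Adem relation above that their odd Wu
classes vanish, which would make the undecided groups zero. Theorem~\ref{thm:A} contradicts
that conclusion. For this reason, Example~\ref{ex:thimble} gives an independent verification,
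with two homologous $3$-cycles meeting in exactly one point, and Remark~\ref{rem:adem} locates
the step at which the argument for manifolds breaks down.

\smallskip
Sections 2 to 4 use definitions and results of Chataur, Saralegi-Aranguren and Tanr\'e (\cite{CST}), who build on a
construction of Gajer (\cite{Ga}). A singular simplex is \emph{full} when it is allowable
together with all its faces. The full simplexes form a simplicial set, the \emph{Gajer space}
$\crG_{\op}X$, which is locally a Postnikov section of the Gajer space of a link. In
\cite{CST}, its homotopy groups are compared with intersection homology through a Hurewicz
theorem. We use this space in two ways.

First, the chains of a simplicial set have a Bockstein operator, which intersection chains lack.
This is enough to recover the behaviour of manifolds (Theorem~\ref{thm:full}).

\begin{theorem}\label{thm:B}
Let $X$ be a closed oriented $\F$-Witt space of dimension $4k+2$. Every class in the image of
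$H_{2k+1}(\crG_{\om}X;\F)\to H^{\om}_{2k+1}(X;\F)$ has self-intersection zero.
\end{theorem}

So, for a generator, the two homologies differ. They agree in degrees $0$
and $1$ (\cite[Theorem 6.2]{CST}). Our second use of the Gajer space is a Hopf formula,
Theorem~\ref{thm:hopf}, which gives their difference in degree~$2$. In dimension six, there is no
local intersection homology beyond this degree. The Gajer space of a quotient singularity
$\C^3/G$ being a $K(G,1)$, the problem turns into one of group homology. We attach to $G$ an
explicit number $\iota(G)\in\Z/2$, see \eqref{equa:iota}, and obtain the following formula
(Theorem~\ref{thm:local} and Proposition~\ref{prop:abelian}).

\begin{theorem}\label{thm:C}
Let $X$ be a compact complex threefold with quotient singularities, of local groups $G_x$. Then
$$\dim H_3^{\om}(X;\F)\equiv\sum_{x\in X}\iota(G_x)\pmod 2.$$
For an abelian local group, $\iota(G_x)=1$ if, and only if, its Sylow $2$-subgroup is
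$\Z/2\times\Z/2$.
\end{theorem}

The threefold $Q$ has exactly one point of this kind. These results suggest two questions.

\smallskip $\bullet$
All our six-dimensional generators have a singular surface with special points on it, and
Theorem~\ref{thm:B} excludes isolated singularities. Does an oriented $\F$-Witt space of
dimension $4k+2$ and depth one always bound?

\smallskip $\bullet$
Is there a formula like that of Theorem~\ref{thm:C} for the complex orbifolds of higher odd
dimension?

\medskip
\paragraph{\bf Notation and convention.}
Pseudomanifolds are piecewise linear and have no stratum of codimension one. ``Oriented''
always refers to a $\Z$-orientation of the regular part, and ``closed'' means compact without
boundary. Dimensions are real ones, except in the words ``line'', ``curve'' and ``threefold''.
The letter $R$ denotes $\Z$ or a field. We write $\rc L$ for the open cone on $L$, $\tv$ for
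its apex, and $\chi_c$ for the Euler characteristic with compact supports.

Sections 1 and 2 set up the tools. Sections 3, 4 and 5 prove Theorems~\ref{thm:B}, \ref{thm:C}
and~\ref{thm:A}, in this order.

\tableofcontents

\section{Background on intersection homology and Witt spaces}

We fix the definitions and state the known results that we need. A general reference is
\cite{FrB}.

\subsection{Intersection homology}\label{sec:ih}
Let $X$ be a stratified pseudomanifold of dimension $n$, with regular part~$U$. A point of a
singular stratum $S$ of codimension $c$ has a \emph{conical chart}
$V\cong\R^{n-c}\times\rc L$, where the link $L$ is a compact pseudomanifold. We say that $X$ is
\emph{normal} if its links are connected. In this case, $V\cap U$ is connected.

Let $\op$ be a perversity of Goresky and MacPherson. For a singular stratum, we set
$D\op(S)=\codim S-2-\op(\codim S)$. The lower middle perversity is
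$\om(c)=\lfloor (c-2)/2\rfloor$. Thus $D\om$ takes the value $1$ in codimension $4$ and the
value $2$ in codimension $6$.

\begin{definition}
A simplex $\sigma\colon\Delta^j\to X$ is \emph{$\op$-allowable} if, for each singular stratum
$S$, the set $\sigma^{-1}S$ lies in a polyhedron of dimension at most
\begin{equation}\label{equa:allow}
j-2-D\op(S).
\end{equation}
(It has to be empty if this number is negative.) The complex $C_*^{\op}(X;R)$ consists of the
singular chains with coefficients in $R$ which involve only allowable simplexes, and whose
boundary has the same property. Its homology is denoted by $H_*^{\op}(X;R)$.
\end{definition}

These are the groups of \cite{GM1}. More precisely, for a suitable triangulation, the complex of
simplicial intersection chains maps quasi-isomorphically both to the complex of PL
intersection chains and to $C_*^{\op}(X;R)$, naturally in $R$; see
\cite[Sections 3.3 and 5.4]{FrB} and \cite{CST2}. The groups do not depend on the
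stratification, they have Mayer--Vietoris sequences, and a conical chart along $S$ satisfies
\begin{equation}\label{equa:cone}
H_j^{\op}(V;R)=\begin{cases}H_j^{\op}(L;R)&\text{if } j\leq D\op(S),\\
0&\text{if } j>D\op(S).\end{cases}
\end{equation}
The natural map $C_*^{\op}(X;\Z)\otimes\F\to C_*^{\op}(X;\F)$ is \emph{not} a quasi-isomorphism
in general: a non-allowable face may cancel modulo $2$ without cancelling over $\Z$.

\subsection{Witt bordism}\label{sec:witt}
Let $K$ be a field. A pseudomanifold is a \emph{$K$-Witt space} if $H_c^{\om}(L;K)=0$ for the
link $L$ of each singular stratum of odd codimension $2c+1$. There is no condition if all strata
have even codimension. For a closed oriented $K$-Witt space of dimension $n$, the intersection
pairing
$$H_j^{\om}(X;K)\otimes H_{n-j}^{\om}(X;K)\to K$$
is nondegenerate. The oriented bordism classes of these spaces form a graded ring $\OW_*$ for the
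cartesian product.

\begin{definition}
If $X$ is compact, we set $I\chi(X)=\sum_j(-1)^j\dim H_j^{\om}(X;\F)$. For a closed oriented
$\F$-Witt space of dimension $2d$, the \emph{Witt invariant} $\mathrm w(X)\in\Z/2$ is the class
of $I\chi(X)$. By duality, it is also the class of $\dim H_d^{\om}(X;\F)$.
\end{definition}

The number $\mathrm w(X)$ is the class of the intersection form in $W(\F)\cong\Z/2$. It is a
bordism invariant, since the middle group of a boundary contains a subspace equal to its own
orthogonal.

\begin{theoremb}[Friedman, \cite{Fr2}]\label{thm:friedman}
Let $K$ be of characteristic two. The $K$-Witt spaces are the $\F$-Witt spaces. One has
$\OW_0=\Z$, and $\OW_n=0$ if $n$ is odd or $n=2$. For $k\geq1$, the group $\OW_{4k}$ is $\Z/2$,
generated by $\CP^{2k}$, and the group $\OW_{4k+2}$ is $0$ or $\Z/2$.
\end{theoremb}

\subsection{Euler characteristic}
For $x\in X$, we set $e(x)=\sum_j(-1)^j\dim H_j^{\om}(V;\F)$, where $V$ is a conical chart of $x$.
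This function is constant on strata and equals $1$ on the regular part. The following
additivity is classical.

\begin{lemma}\label{lem:euler}
If $X$ is compact, then $I\chi(X)=\sum_S\chi_c(S)\,e(S)$, the sum being over all strata.
\end{lemma}

\begin{proof}
Triangulate $X$ so that each stratum is a union of open simplexes. The open star of a simplex
$\sigma$ is a cone neighborhood of any interior point $x$ of $\sigma$, compatible with the
strata. It has therefore the intersection homology of a conical chart of $x$. The open stars of the
vertices cover $X$, and their non-empty intersections are the open stars of the simplexes. The
Mayer--Vietoris sequences give $I\chi(X)=\sum_\sigma(-1)^{\dim\sigma}e(\mathring\sigma)$, and we
group the terms by strata.
\end{proof}

\section{Gajer spaces and a Hopf formula}

\begin{definition}[\cite{Ga,CST}]
A simplex is \emph{$\op$-full} if it is $\op$-allowable, as well as all its iterated faces. The
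$\op$-full simplexes form a Kan simplicial set (\cite[Proposition 2.3]{CST}), the \emph{Gajer
space} $\crG_{\op}X$. Its homotopy groups are denoted by $\pi_j^{\op}(X)$.
\end{definition}

The inclusion $C_*(\crG_{\op}X;R)\subset C_*^{\op}(X;R)$ induces a homomorphism
$$\cJ\colon H_*(\crG_{\op}X;R)\to H_*^{\op}(X;R).$$
The homotopy groups obey the same local rule as intersection homology.

\begin{proposition}[{\cite[Propositions 2.4 and 3.5]{CST}}]\label{prop:cone}
If $V\cong\R^{n-c}\times\rc L$ is a conical chart along a stratum $S$, then
$\pi_j^{\op}(V)\cong\pi_j^{\op}(L)$ for $j\leq D\op(S)$, and $\pi_j^{\op}(V)=0$ for $j>D\op(S)$.
\end{proposition}

If $L$ is connected and $D\op(S)=1$, the space $\crG_{\op}V$ is thus aspherical. Its second
homology group is that of a group, whereas $H_2^{\op}(V;R)=0$. The next result says that this
local discrepancy accounts for the whole kernel of $\cJ$ in degree two.

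\begin{theoremb}\label{thm:hopf}
Let $X$ be a connected normal pseudomanifold of regular part $U$, and let $\op$ be a perversity
with $D\op(S)\geq1$ for each singular stratum $S$. Denote by $\Sigma_1$ the union of the singular
strata with $D\op(S)=1$, and choose a conical chart $V_y$ for each $y\in\Sigma_1$.
\begin{enumerate}[1)]
\item The map $\pi_j(U)\to\pi_j^{\op}(X)$ is bijective for $j\leq1$ and surjective for $j=2$. The
two maps $H_j(U;R)\to H_j(\crG_{\op}X;R)\to H_j^{\op}(X;R)$ are bijective for $j\leq1$ and
surjective for $j=2$.
\item The inclusions of the charts induce an exact sequence
$$\bigoplus_{y\in\Sigma_1}H_2\bigl(\pi_1^{\op}(V_y);R\bigr)\longrightarrow
H_2(\crG_{\op}X;R)\xrightarrow{\ \cJ\ }H_2^{\op}(X;R)\longrightarrow0.$$
\end{enumerate}
\end{theoremb}

\begin{proof}
1) For $j\leq2$, the number \eqref{equa:allow} is negative, so a $j$-simplex is allowable if, and
only if, it lies in $U$. Hence $\Sing U$ and $\crG_{\op}X$ have the same $2$-skeleton, and the
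three chain complexes coincide in degrees $j\leq 2$.

\smallskip
2) By 1) and Proposition~\ref{prop:cone}, the space $\crG_{\op}V_y$ is connected and aspherical.
Its homology is that of the group $\pi_1^{\op}(V_y)$, which defines the first arrow. On the summand
of index $y$, the composition of the two arrows factors through $H_2^{\op}(V_y;R)$, which is zero
by \eqref{equa:cone}.

Consider now an element of the kernel of $\cJ$. It is represented by a $2$-cycle $\alpha$ of $U$,
and $\alpha=\partial\gamma$ with $\gamma\in C_3^{\op}(X;R)$. By \eqref{equa:allow}, the singular
points in the support of $\gamma$ form a finite subset $Y$ of $\Sigma_1$. We choose an iterated
barycentric subdivision $\sd^r$ such that each simplex of $\sd^r\gamma$ whose image contains a
point $y\in Y$ lies in $V_y$ and contains no other point of $Y$. We write
$$\sd^r\gamma=\gamma_0+\sum_{y\in Y}\gamma_y,$$
where $\gamma_y$ gathers the simplexes whose image contains $y$, so that $\gamma_0$ is a chain of
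$U$.

A $2$-simplex whose image contains $y$ has the same coefficient in $\partial\gamma_y$ as in
$\partial\sd^r\gamma=\sd^r\alpha$, and the latter is zero. Therefore $\partial\gamma_y$ is a cycle
of $V_y\cap U$, in particular a cycle of $\crG_{\op}V_y$. The equality
$\sd^r\alpha=\partial\gamma_0+\sum_y\partial\gamma_y$ gives
$[\alpha]=\sum_y[\partial\gamma_y]$ in $H_2(U;R)$, and thus in $H_2(\crG_{\op}X;R)$.
\end{proof}

\section{Self-intersection of full cycles}

In this section, $X$ is a closed oriented $\F$-Witt space of dimension $n=2d$, with $d$ odd, and
$U$ is its regular part. We prove the following statement.

\begin{theoremb}\label{thm:full}
If $x$ is in the image of $\cJ\colon H_d(\crG_{\om}X;\F)\to H_d^{\om}(X;\F)$, then $x\cdot x=0$.
In particular, $\mathrm w(X)=0$ if this map is surjective.
\end{theoremb}

The proof is Steenrod's classical computation with $\cup_i$-products, in the form used for
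symmetric chain complexes. The role of the Gajer space is to make it legitimate. We first recall
the sheaf description of the pairing.

For $R=\Z$ or $\F$, let $\cD_R$ be the Verdier dualizing complex of $X$, shifted by $[-n]$. The
orientation identifies its restriction to $U$ with the constant sheaf $R$, and there is an
augmentation $R\Gamma(X;\cD_R)\to R[-n]$.

\begin{lemma}\label{lem:unique}
Let $\cA$ be a bounded complex of sheaves of $R$-modules. Suppose that, along each singular stratum
of codimension $c$, its cohomology sheaves vanish in degrees $>c-2$. Then the restriction
$\Ext^j(\cA,\cD_R)\to\Ext^j(\cA|_U,R)$ is bijective for $j\leq0$.
\end{lemma}

\begin{proof}
We add the singular strata by increasing codimension. Let $i$ be the inclusion of those of
codimension $c$ in the open subset obtained at this step. The fibre of the restriction map of
$R\Hom$ is $R\Hom(i^*\cA,i^!\cD_R)$. The complex $i^!\cD_R$ is the orientation sheaf of these
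strata, placed in degree $c$. So the fibre has no cohomology in degrees $\leq1$.
\end{proof}

Let $\cI_R$ be the complex of sheaves of PL $\om$-intersection chains, with the $j$-chains in degree
$n-j$. Its global sections are the PL intersection chains of $X$. It is a resolution of $R$ over
$U$, and its cohomology sheaves vanish in degrees $>\om(c)$ in codimension $c$
(\cite{GM2,Bo}). The sheaves of $\cI_\Z$ are torsion free, hence flat. As $2\om(c)\leq c-2$,
Lemma~\ref{lem:unique} gives a unique morphism
$$\mu_R\colon\cI_R\otimes\cI_R\to\cD_R$$
which extends the multiplication of $R$. Followed by the augmentation, it induces the intersection
pairing (\cite[Section 5]{GM2}). The lemma also applies to
$(\cI_\Z\otimes\F)^{\otimes2}$. It shows that the pullback of $\mu_{\F}$ to this complex is the
reduction of $\mu_\Z$ modulo $2$.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
$\bullet$ \emph{First step: an integral lift.}
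We represent $x$ by a mod $2$ cycle of $\crG_{\om}X$ and lift its coefficients to $\Z$. All faces
being allowable, we get an element of $C_d^{\om}(X;\Z)$ whose boundary is twice an element of
$C_{d-1}^{\om}(X;\Z)$. Thus $x$ comes from $H_d(C_*^{\om}(X;\Z)\otimes\F)$.

The comparison maps of Subsection~\ref{sec:ih} are natural in $R$, and a quasi-isomorphism of
torsion free complexes remains one after reduction modulo $2$. So $x$ is represented by the
reduction of an integral PL intersection chain $\xi$ with $\partial\xi=2\eta$. Let $A$ be the free
complex on two generators, $a$ of degree $d$ and $b$ of degree $d+1$, with $\delta a=2b$. We have a
chain map $A\to\Gamma(X;\cI_\Z)$ sending $a$ to $\xi$ and $b$ to $\eta$.

\smallskip
$\bullet$ \emph{Second step: symmetry.}
Let $\tau$ be the graded exchange of the two factors of a tensor square, generating a group
$\mathfrak S_2$. Computed with an injective resolution of $\cD_\Z$, the complex
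$E=R\Hom(\cI_\Z\otimes\cI_\Z,\cD_\Z)$ is a complex of $\Z[\mathfrak S_2]$-modules. By
Lemma~\ref{lem:unique}, it has no cohomology in negative degrees, and $H^0(E)=H^0(U;\Z)$ with the
trivial action. Hence $\mu_\Z$ comes from the group hypercohomology
$\mathbb H^0(\mathfrak S_2;E)$.

Taking global sections, restricting to $A\otimes A$ and applying the augmentation define a morphism
$E\to\Hom(A\otimes A,\Z[-n])$ in the derived category of $\Z[\mathfrak S_2]$-modules. We write
the image of our hypercohomology class with the periodic resolution of $\mathfrak S_2$. This
gives linear forms $\varphi_i\colon(A\otimes A)^{n+i}\to\Z$ such that
\begin{equation}\label{equa:phi}
\varphi_0\circ(1-\tau)=\pm\varphi_1\circ\delta,\qquad
\varphi_1\circ(1+\tau)=\pm\varphi_2\circ\delta.
\end{equation}
The compatibility of $\mu_\Z$ and $\mu_{\F}$ implies
$x\cdot x\equiv\varphi_0(a\otimes a)\pmod2$.

\smallskip
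$\bullet$ \emph{Third step: the computation.}
As $d$ is odd, we have $\tau(a\otimes a)=-a\otimes a$ and
$\delta(a\otimes a)=2(b\otimes a-a\otimes b)$. After division by $2$, the first relation of
\eqref{equa:phi} reads
$$\varphi_0(a\otimes a)=\pm\bigl(\varphi_1(b\otimes a)-\varphi_1(a\otimes b)\bigr).$$
We also have $\tau(a\otimes b)=b\otimes a$ and $\delta(a\otimes b)=2\,b\otimes b$. The second
relation gives
$$\varphi_1(a\otimes b)+\varphi_1(b\otimes a)=\pm2\,\varphi_2(b\otimes b).$$
So $\varphi_0(a\otimes a)$ is even and $x\cdot x=0$. The last assertion follows, since a
nondegenerate alternating form has even rank.
\end{proof}

\begin{remark}
If the singularities of $X$ are isolated, each class of $H_d^{\om}(X;\F)$ has a representative in
$U$, and thus $\mathrm w(X)=0$. The orientation cannot be dropped from
Theorem~\ref{thm:full}, as $\RP^d\subset\RP^{2d}$ shows.
\end{remark}

\section{Threefolds with quotient singularities}

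Let $G\subset U(3)$ be a finite group without reflections; this means that the fixed space of a
non-trivial element is $0$ or a line. Let $\ell_1,\dots,\ell_r$ represent the $G$-orbits of
the lines whose pointwise stabilizer is non-trivial, and let $H_j$ be the pointwise stabilizer of
$\ell_j$. It acts freely on $\ell_j^\perp\setminus\{0\}$. For any finite group $H$, we write
$h(H)=\dim H_1(H;\F)$. We set
$$q(G)=\dim\coker\Bigl(\bigoplus_{j=1}^rH_2(H_j;\F)\to H_2(G;\F)\Bigr)$$
and
\begin{equation}\label{equa:iota}
\iota(G)=h(G)+q(G)+\sum_{j=1}^rh(H_j)\ \in\Z/2.
\end{equation}

A complex threefold $X$ has \emph{quotient singularities} if each germ $(X,x)$ is isomorphic to
some $(\C^3/G_x,0)$. The \emph{local group} $G_x$ can be chosen as above, and it is then unique up
to conjugation (\cite{Pr}).

\begin{theoremb}\label{thm:local}
Let $X$ be a compact complex threefold with quotient singularities. Then $\iota(G_x)=0$ for all but
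finitely many points, and $\mathrm w(X)=\sum_{x\in X}\iota(G_x)$.
\end{theoremb}

We begin with the local model. It is stratified by the origin, the images of the sets
$\ell_j\setminus\{0\}$ and the complement $U$ of these.

\begin{proposition}\label{prop:stalk}
The Gajer space $\crG_{\om}(\C^3/G)$ is a $K(G,1)$. The vector spaces $H_j^{\om}(\C^3/G;\F)$ have
the dimensions $1$, $h(G)$, $q(G)$ for $j=0,1,2$, and vanish for $j\geq3$. Thus
$$e(0)=1-h(G)+q(G).$$
\end{proposition}

\begin{proof}
The singular strata have codimension $4$ or $6$, so Theorem~\ref{thm:hopf} applies. The space $U$
is the quotient, by a free action of $G$, of the complement in $\C^3$ of the origin and of finitely
many lines. This complement is $2$-connected by general position. Therefore $\pi_1(U)=G$ and
$\pi_2(U)=0$, and the first part of the theorem gives $\pi_1^{\om}(\C^3/G)=G$ and
$\pi_2^{\om}(\C^3/G)=0$. The space $\C^3/G$ is the cone on $S^5/G$, with $D\om(\tv)=2$. Its higher
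intersection homotopy groups vanish by Proposition~\ref{prop:cone}, and its intersection homology
vanishes in degrees $j\geq3$ by \eqref{equa:cone}.

The set $\Sigma_1$ is the union of the strata of codimension $4$. A point $y\in\Sigma_1$ is the
image of a point $\tilde y$ of some $\ell_j$. For $V_y$, we take the quotient by $H_j$ of a small
product neighborhood of $\tilde y$ in $\ell_j\times\ell_j^\perp$. Then $\pi_1^{\om}(V_y)=H_j$, and
the map to $\pi_1^{\om}(\C^3/G)=G$ is the inclusion, up to conjugation. The dimensions in degrees
$j\leq2$ now follow from Theorem~\ref{thm:hopf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By compactness, there is a finite set $X_0$ outside of which $X$ is locally either smooth or
isomorphic to $\C\times(\C^2/H)$, with $H$ acting freely on $\C^2\setminus\{0\}$. At a smooth
point, $\iota=0$. At a point of the second type, we have $r=1$ and $H_1=G_x$, so $q=0$ and
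$\iota=2h(G_x)=0$.

We stratify $X$ by the points of $X_0$, the connected components $C$ of the remaining singular set,
and the complement. Each $C$ is a smooth curve with a link $S^3/H_C$. By \eqref{equa:cone}, we
have $e(C)=1-h(H_C)$. As $\chi(X)=\sum_S\chi_c(S)$, Lemma~\ref{lem:euler} and
Proposition~\ref{prop:stalk} give
\begin{equation}\label{equa:difference}
I\chi(X)-\chi(X)=-\sum_C\chi_c(C)\,h(H_C)+\sum_{x\in X_0}\bigl(q(G_x)-h(G_x)\bigr).
\end{equation}
The space $X$ is a closed oriented rational homology manifold of dimension $6$. Its rational
intersection form is nondegenerate and skew-symmetric, so $\chi(X)$ is even.

Each $C$ is a compact Riemann surface with finitely many punctures, so $\chi_c(C)$ has the parity
of the number of its ends. For $x\in X_0$, the ends of the various curves which converge to $x$
correspond bijectively to the lines $\ell_1,\dots,\ell_r$ of $G_x$, and $H_C\cong H_j$ for the end
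of index $j$. Hence $\sum_C\chi_c(C)h(H_C)\equiv\sum_{x\in X_0}\sum_jh(H_j)$ modulo $2$. The
reduction of \eqref{equa:difference} is the announced formula.
\end{proof}

We now compute $\iota$ for abelian groups, which we may suppose diagonal. Let $s_j$ be the diagonal
involution with entry $1$ in position $j$ and $-1$ in the two others, and let
$G_0=\{1,s_1,s_2,s_3\}\cong\Z/2\times\Z/2$.

\begin{proposition}\label{prop:abelian}
If $G$ is abelian, then $\iota(G)=1$ if, and only if, its Sylow $2$-subgroup is isomorphic to
$\Z/2\times\Z/2$. In this case, $h(G)=2$, $q(G)=0$ and $e(0)=-1$.
\end{proposition}

\begin{proof}
As there is no reflection, the lines $\ell_j$ are coordinate axes and the groups $H_j$ are cyclic.
The sum $\sum_jh(H_j)$ is thus the number of involutions among $s_1,s_2,s_3$ which belong to $G$.
For any abelian group, with $2$-torsion subgroup $G[2]=\{g\mid g^2=1\}$, the universal coefficient
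theorem gives a natural exact sequence
\begin{equation}\label{equa:uct}
0\to\Lambda^2(G\otimes\F)\to H_2(G;\F)\to G[2]\to0.
\end{equation}
It shows that a cyclic group of even order has the same $H_2(-;\F)$ as its subgroup of order two.
So, in the definition of $q(G)$, we may replace the groups $H_j$ by those subgroups
$\langle s_j\rangle$ which are contained in $G$.

The group $G[2]$ is a subgroup of $\{\pm1\}^3$ without reflections. There are four cases.

\smallskip
$\bullet$ If $G[2]=1$, all the terms of \eqref{equa:iota} are zero.

$\bullet$ If $G[2]=\langle s_j\rangle$, then $h(G)=1$, $q(G)=0$ and $\iota(G)=1+0+1=0$.

$\bullet$ If $G[2]=\{\pm\mathrm{Id}\}$, then $h(G)=1$, $q(G)=1$ and $\iota(G)=1+1+0=0$.

$\bullet$ If $G[2]=G_0$, then $h(G)=2$ and $\iota(G)=2+q(G)+3$. The space $H^2(G_0;\F)$ consists
of the quadratic forms on $G_0$, and the restriction to $\langle s_j\rangle$ is the evaluation at
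$s_j$. A quadratic form $\alpha u^2+\beta uv+\gamma v^2$ over $\F$ which vanishes at the three
non-zero vectors is zero. Dually, the images of the three spaces $H_2(\langle s_j\rangle;\F)$ span
$H_2(G_0;\F)$. Thus $q(G)$ is the dimension of the cokernel of $H_2(G_0;\F)\to H_2(G;\F)$.

By \eqref{equa:uct}, this is also the cokernel of the map $\Lambda^2G_0\to\Lambda^2(G\otimes\F)$
between spaces of dimension one. Hence $q(G)=0$ if $G_0\to G\otimes\F$ is an isomorphism, and
$q(G)=1$ otherwise. The first possibility occurs exactly when $G_0$ is the Sylow $2$-subgroup
of~$G$.
\end{proof}

\begin{example}
The criterion does not extend to non-abelian groups. Let $G\subset SO(3)\subset U(3)$ be dihedral
of order $8$. There are three orbits of axes, with stabilizers $\Z/2$, $\Z/2$ and $\Z/4$. In the
usual presentation $H^*(G;\F)=\F[u,v,w_2]/(uv)$, the classes $u^2$, $v^2$, $w_2$ restrict to the
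three vectors of the standard basis of $\oplus_jH^2(H_j;\F)$. So $q(G)=0$ and $\iota(G)=2+0+3=1$.
\end{example}

\section{Witt bordism groups}

This section contains the determination of the bordism ring and two other representatives of its
generator of dimension six.

\begin{theoremb}\label{thm:bordism}
Let $K$ be a field of characteristic two. The Witt invariant $\mathrm w\colon\OW_n\to\Z/2$ is an
isomorphism for each even $n\geq4$. As a ring,
$$\OW_*\cong\Z[\alpha,\beta]/(2\alpha,\,2\beta,\,\alpha^3-\beta^2),
\qquad\alpha=[\CP^2],\quad\beta=[Q].$$
\end{theoremb}

Recall that $Q$ is the hypersurface $w^2=xyz$ of $\P(1,1,1,2,2)$, where $t,y,z$ have weight $1$ and
$x,w$ have weight $2$.

\begin{proposition}\label{prop:Q}
The threefold $Q$ has abelian quotient singularities, and $\mathrm w(Q)=1$.
\end{proposition}

\begin{proof}
Let the group $T=\C^*\times\{\pm1\}$ act on $\C^4\setminus\{0\}$ by
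$$(\lambda,\varepsilon)\cdot(u_0,u_1,u_2,u_3)=
(\lambda^2u_0,\ \varepsilon\lambda^2u_1,\ \varepsilon\lambda u_2,\ \lambda u_3).$$
The subgroup $\{\pm1\}^2$ fixes $u_0$ and acts as $G_0$ on $(u_1,u_2,u_3)$. Its ring of invariants
is generated by
$$t=u_0,\quad x=u_1^2,\quad y=u_2^2,\quad z=u_3^2,\quad w=u_1u_2u_3,$$
with the single relation $w^2=xyz$. The quotient $T/\{\pm1\}^2$, of coordinate $\lambda^2$, acts on
$t,y,z$ with weight $1$ and on $x,w$ with weight $2$. Thus $Q=(\C^4\setminus\{0\})/T$.

The open subset $\{u_i\neq0\}$ of $Q$ is the quotient of $\C^3$ by the stabilizer of the $i$th
basis vector, acting on the three other coordinates. These four groups are the following ones.
$$
\begin{array}{c|c|c|c}
i&\text{stabilizer}&\text{action on }\C^3&\text{group}\\ \hline
0&\lambda=\pm1&(\varepsilon,\varepsilon\lambda,\lambda)&\Z/2\times\Z/2\\
1&\varepsilon=\lambda^2&(\lambda^2,\lambda^3,\lambda)&\Z/4\\
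2&\lambda=\varepsilon&(1,\varepsilon,\varepsilon)&\Z/2\\
3&\lambda=1&(1,\varepsilon,\varepsilon)&\Z/2
\end{array}
$$
None of them contains a reflection. The local group is $G_0$ at the origin of the first chart, and
it is cyclic at every other point of $Q$. Theorem~\ref{thm:local} and
Proposition~\ref{prop:abelian} give $\mathrm w(Q)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bordism}]
A projective variety is closed, oriented and has only strata of even codimension, so it is a
$K$-Witt space. For such spaces, the K\"unneth formula with field coefficients
(\cite[Section 6]{GM2}) makes $I\chi$ multiplicative. Therefore, we have
$\mathrm w(\CP^{2k})=1$ and
$$\mathrm w(Q\times\CP^{2k-2})=(2k-1)\,\mathrm w(Q)=1$$
for each $k\geq1$. The homomorphism $\mathrm w$ is thus surjective in each even dimension
$n\geq4$. By Theorem~\ref{thm:friedman}, its source has at most two elements, so it is bijective.
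The same theorem gives the other groups.

Each monomial $\alpha^i\beta^j$ of positive degree has Witt invariant $1$, so it is the generator
in its degree. This gives the three relations. The ring they define is $\Z$ in degree $0$, $\Z/2$ in
each even degree $n\geq4$ and zero otherwise. Its map to $\OW_*$ is therefore an isomorphism.
\end{proof}

\begin{example}
The cubic threefold $Y=\{xyz=w^2t\}\subset\CP^4$ is also a generator of $\OW_6$. A torus acts on
$Y$ with finitely many orbits, and its fixed points are the five coordinate points. The function
$e$ is constant on orbits, and an orbit of positive dimension has $\chi_c=0$. By
Lemma~\ref{lem:euler}, $I\chi(Y)$ is the sum of the five values of $e$. The origin of the chart
$w=1$ is smooth, with $e=1$. The chart $t=1$ is $\C^3/G_0$, with $e=-1$ at the origin.

The three other charts are isomorphic to $\{yz=w^2t\}$, which is not a quotient singularity. It is
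the quotient of $\C^4$ by $\C^*$, acting on $(a,b,c,d)$ with the weights $(1,2,-1,-2)$, through
$y=a^2d$, $z=bc^2$, $w=ac$ and $t=bd$. Its regular part $U$ is the free quotient of the complement
of three subspaces of codimension $4$, which is $2$-connected. Thus $\pi_1(U)=1$ and
$H_2(U;\F)=H_2(B\C^*;\F)=\F$. Along the singular line $a=c=0$, the stabilizer is $\{\pm1\}$. The
link $\RP^3$ maps to $B\C^*$ through $B\{\pm1\}$, and this map is surjective on $H_2(-;\F)$. By
Theorem~\ref{thm:hopf}, the intersection homology of the chart vanishes in degrees $1$ and $2$, so
$e=1$. Finally, we get $I\chi(Y)=1-1+3=3$.
\end{example}

The last example uses only Section 1. It gives a second proof that $\OW_6\neq0$, and shows a cycle
of odd self-intersection.

\begin{example}\label{ex:thimble}
Let $f(z)=z_1^2+z_2^2+z_3^2$ and $B=\{z\in\C^3\mid |z|\leq1,\ |f(z)|\leq\rho\}$, with $\rho>0$
small. We set $F_s=B\cap f^{-1}(s)$. The boundaries $\partial F_s=F_s\cap S^5\cong\RP^3$ form a
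trivial bundle over the disk $|s|\leq\rho$. For $s\neq0$, the fibre $F_s$ is the disk cotangent
bundle $F$ of $S^2$. Its Euler number being even, the map
\begin{equation}\label{equa:onto}
H_2(\partial F;\F)\to H_2(F;\F)=\F
\end{equation}
is surjective. We collapse each $\partial F_s$ to a point, and we collapse the union of the fibres
with $|s|=\rho$ to a single point $\infty$. The result is a closed oriented pseudomanifold $Z$ of
dimension $6$. It has three strata, of even codimension: an open $6$-ball, an open $2$-disk and
$\infty$. Each of them has $\chi_c=1$.

The link of the disk is $\RP^3$, so $e=1-1=0$ on this stratum. The link $L$ of $\infty$ fibres over
the circle, with fibre $F/\partial F$. In degrees $0,1,2$, the intersection homology of this
fibre is $\F$, $H_1(F;\F)=0$ and the cokernel of \eqref{equa:onto}, which is zero. From the Wang
sequence, that of $L$ is $\F,\F,0$ in the same degrees. Hence $e(\infty)=0$, and
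Lemma~\ref{lem:euler} gives
$$I\chi(Z)=1+0+0=1.$$

Now consider the Lefschetz thimble $\{z\in\R^3\mid f(z)\leq\rho/2\}$. Its boundary is the zero
section of $F_{\rho/2}$. By \eqref{equa:onto}, this sphere is homologous modulo $2$, inside
$F_{\rho/2}$, to a projective plane $\RP^2$ in a collar copy of $\partial F_{\rho/2}$. The sum of
the thimble, of this homology and of the cone on $\RP^2$ is a mod $2$ cycle $\xi$ of $Z$. It meets
the singular set in one point of the stratum of codimension $4$, so it is $\om$-allowable.

The rotations $z\mapsto e^{i\theta}z$ induce a stratified isotopy of $Z$. Thus $\xi$ and
$\xi'=e^{i\pi/4}\xi$ define the same class in $H_3^{\om}(Z;\F)$. Their images by $f$ are the
segments $[0,\rho/2]$ and $i\,[0,\rho/2]$, so they can only meet over $0$. There, they meet exactly
at the origin, where $\R^3$ and $e^{i\pi/4}\R^3$ are transverse. We conclude that
$[\xi]\cdot[\xi]=1$.
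\end{example}

\begin{remark}\label{rem:adem}
With integer coefficients, the boundary of the cone on $\RP^2$ contains twice the cone on $\RP^1$.
This $2$-chain meets a stratum of codimension $4$ and is not allowable. (This behaviour of the cone
on $\RP^3$ is well known, see \cite{GS,Ju}.) The identity $Sq^{2k+1}=Sq^1Sq^{2k}$ is proved with
a cochain $a\cup_2b$, where $b$ represents the Bockstein of $a$; it corresponds to the second
relation of \eqref{equa:phi}. If $b$ is not allowable, nothing keeps this cochain within the top
perversity. Indeed, by Theorem~\ref{thm:full}, the class $[\xi]$ has no representative made of full
simplexes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo} A. Borel et al., \emph{Intersection cohomology}, Progress in Mathematics 50,
Birkh\"auser, 1984.

\bibitem{CST} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{Relation between
intersection homology and homotopy groups}, arXiv preprint, November 2022.

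\bibitem{CST2} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{A reasonable notion of
dimension for singular intersection homology}, J. Homotopy Relat. Struct. 19 (2024).

\bibitem{Fr1} G. Friedman, \emph{Intersection homology with field coefficients: $K$-Witt spaces and
$K$-Witt bordism}, Comm. Pure Appl. Math. 62 (2009), 1265--1292.

\bibitem{Fr2} G. Friedman, \emph{$K$-Witt bordism in characteristic $2$}, Arch. Math. (Basel) 100
(2013), 381--387.

\bibitem{FrB} G. Friedman, \emph{Singular intersection homology}, New Mathematical Monographs 33,
Cambridge University Press, 2020.

\bibitem{Ga} P. Gajer, \emph{The intersection Dold--Thom theorem}, Topology 35 (1996), 939--967.

\bibitem{Go} M. Goresky, \emph{Intersection homology operations}, Comment. Math. Helv. 59 (1984),
485--505.

\bibitem{GM1} M. Goresky and R. MacPherson, \emph{Intersection homology theory}, Topology 19
(1980), 135--162.

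\bibitem{GM2} M. Goresky and R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72
(1983), 77--129.

\bibitem{GP} M. Goresky and W. Pardon, \emph{Wu numbers of singular spaces}, Topology 28 (1989),
325--367.

\bibitem{GS} M. Goresky and P. Siegel, \emph{Linking pairings on singular spaces}, Comment. Math.
Helv. 58 (1983), 96--110.

\bibitem{Ju} D. Juteau, \emph{Decomposition numbers for perverse sheaves}, Ann. Inst. Fourier 59
(2009), 1177--1229.

\bibitem{Pr} D. Prill, \emph{Local classification of quotients of complex manifolds by
discontinuous groups}, Duke Math. J. 34 (1967), 375--386.

\bibitem{Si} P. Siegel, \emph{Witt spaces: a geometric cycle theory for $KO$-homology at odd
primes}, Amer. J. Math. 105 (1983), 1067--1105.

\end{thebibliography}

\end{document}
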